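\documentclass[showpacs,pre]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Maximal reaction rate over all binary tree networks and optimal size ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The total reaction rate in Sakaguchi's reaction-diffusion-advection model is maximized over all binary trees of large volume $V$, without assuming symmetry or self-similarity. When the concentration is bounded, the maximum is $GVL^{-2}[1+O(L^{-2})]$, where $G$ is a constant and $L\sim\log_2V$ is given explicitly, including a log-periodic term. Nearly optimal trees obey Murray's law and branch nearly symmetrically, but their terminal ducts are 1.74 to 1.88 times wider than Murray's law prescribes. For self-similar trees, we determine the optimal branching number $n_c$ and prove that the optimal size ratio is $2^{-1/3}+O(n_c^{-3/2})$. These trees are not optimal among all trees. Without a bound on the concentration, the maximum is asymptotic to $GV/4$.
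\end{abstract}
\pacs{05.45.Df, 05.60.Cd, 87.19.ug}
\maketitle

Airways, arteries, and the veins of plants carry material from one inlet to many sites of consumption, and their shapes have long been discussed in terms of optimization. Murray balanced viscous dissipation against volume and found that the cube of the radius of a vessel is proportional to its flow~\cite{murray}. For symmetric branching, this gives the size ratio $2^{-1/3}$. Mauroy et al.\ interpreted the somewhat larger ratio of human airways as a safety margin~\cite{mauroy}. Dubois de La Sabloni\`ere et al.\ minimized the dissipation rigorously over all duct sizes in a complete binary tree with a prescribed number of generations~\cite{dubois}. Zhao obtained a logarithmic correction to the flow through a symmetric Murray tree with capillaries of fixed size~\cite{zhao}, and Marchesi studied deviations from Murray's law caused by the cost of vessel walls~\cite{marchesi}. The optimal number of airway generations was estimated from resistance models of symmetric trees~\cite{reis,nakayama}. Networks that supply a solute uniformly have also been studied~\cite{meigel,gavrilchenko}.

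Sakaguchi proposed to maximize the total reaction rate at the tips of a tree in which material moves by advection and diffusion~\cite{sakaguchi}. He considered symmetric trees with $n$ generations and a single size ratio $r$, which we call self-similar trees. He found numerically that an optimal branching number $n_c$ appears at large Peclet numbers, and that the optimal ratio is then near $2^{-1/3}$. Would the same principle select such a tree if the topology and every radius were free? In this paper, we solve this larger problem in the limit of large volume, which is the limit used in Ref.~\cite{sakaguchi} to raise the Peclet number. We also prove the numerical observation for self-similar trees. Our upper bound combines Murray's balance with the Kraft equality, in a way modeled on the entropy bound for prefix codes~\cite{cover}. All decimal values below are evaluations of explicit equations, and no simulation is used.

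We consider a finite tree with one root duct, in which every duct either splits into two daughters or ends at a tip. Ducts of the second kind are called terminal. The depth $d_e$ of a duct $e$ is the number of ducts upstream of it, so its generation is $d_e+1$. Its radius $a_e>0$ is arbitrary. As in Ref.~\cite{sakaguchi}, its length is $\lambda a_e$ with a fixed aspect ratio $\lambda$. The volumes $w_e=\pi\lambda a_e^3$ add up to $V$. The pressure is $P>0$ at the inlet and zero at every tip. The velocity $v_e$ and flow $q_e$ are related to the pressure drop $\Delta P_e$ by
\begin{equation}
v_e=\frac{a_e\Delta P_e}{4\eta\lambda},\qquad q_e=\pi a_e^2v_e=\frac{w_e\Delta P_e}{\rho},\qquad \rho=4\eta\lambda^2,
\label{flow}
\end{equation}
where $\eta$ is the viscosity. This is the velocity convention of Ref.~\cite{sakaguchi}; using the mean velocity only replaces $\eta$ by $2\eta$. The flow is conserved at junctions, and its value in the root is denoted by $Q$.

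The stationary concentration in a duct obeys $v_e\partial_xc=D\partial_x^2c$ with $D>0$. It is monotone along each duct, continuous at junctions, and equal to $C_0>0$ at the inlet. If $c_e$ and $c_e'$ are its values at the entrance and exit of $e$, the flux of material is
\begin{equation}
J_e=q_ec_e+\delta_e,\qquad \delta_e=\frac{q_e(c_e-c_e')}{\exp(Pe_e)-1},\qquad
Pe_e=\frac{q_e}{h_e}=\frac{a_e^2\Delta P_e}{4\eta D}.
\label{flux}
\end{equation}
Here $h_e=\pi Da_e/\lambda$ is the diffusive conductance. The flux is conserved at junctions, and $J_e=\pi a_e^2g(c_e')$ in a terminal duct. The uptake function $g$ is defined by eliminating $C\ge0$ from the Hill kinetics
\begin{equation}
g(c)=D'(c-C)=\frac{kC^2}{1+KC^2},
\end{equation}
with positive constants $D'$, $k$, and $K$. It increases strictly from $g(0)=0$, and $g(c)=k/K-O(c^{-2})$ for large $c$. The total reaction rate $S$ is the flux in the root.

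We call a tree admissible if its concentration nowhere exceeds a prescribed value $C_{\max}>C_0$, such as a solubility limit. The choice $C_{\max}=\infty$ imposes no restriction and is the setting of Ref.~\cite{sakaguchi}. The supremum of $S$ over admissible trees of volume $V$ is denoted by $S_{\max}$. We put
\begin{equation}
\kappa=g(C_{\max}),\qquad G=\frac{PC_0}{\rho},\qquad V_0=\frac{\pi\kappa^3}{\lambda^2G^3}.
\end{equation}
A tip of an admissible tree consumes at most $\kappa\pi a_e^2$, and this capacity satisfies
\begin{equation}
(\kappa\pi a_e^2)^3=G^3V_0w_e^2.
\label{capacity}
\end{equation}
All limits are taken as $V\to\infty$ with the other parameters fixed. Constants in $O(\cdot)$ may depend on these parameters, but not on the tree.

The stationary state exists and is unique. To see this, let $F_e(c)$ be the flux drawn by the subtree starting with $e$ when its entrance is held at $c$. Let $H_e$ be $\pi a_e^2g$ for a terminal duct, and the sum of the functions $F$ of the two daughters otherwise. Equation~(\ref{flux}) becomes
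\begin{equation}
c_e=c_e'\exp(-Pe_e)+\frac{H_e(c_e')}{q_e}\{1-\exp(-Pe_e)\}.
\label{recursion}
\end{equation}
If $H_e$ is continuous and strictly increasing with $H_e(0)=0$, the right-hand side is an increasing bijection of $[0,\infty)$. Then $F_e$ is well defined and has the same three properties. Induction from the tips gives a unique nonnegative state, in which every $J_e$ is positive.

The same induction gives a comparison principle. Assign nonnegative trial values $\bar c$ to the junctions and tips, with $C_0$ at the inlet, and compute $\bar J_e$ from Eq.~(\ref{flux}). Suppose that $\bar J_e$ is at most the sum of the trial fluxes of the daughters at each junction, and at most $\pi a_e^2g(\bar c_e')$ at each tip. Then
\begin{equation}
c\le\bar c\ \text{ at all junctions and tips},\qquad S\ge\bar J_{\rm root}.
\label{comparison}
\end{equation}
Indeed, if $H_e(\bar c_e')\ge\bar J_e$, Eq.~(\ref{recursion}) shows that the entrance value $\bar c_e$ produces an exit value at most $\bar c_e'$. Equation~(\ref{flux}) then gives $F_e(\bar c_e)\ge\bar J_e$. This inequality propagates from the tips to the root, after which $c\le\bar c$ propagates from the root to the tips. We also note that Eq.~(\ref{flux}) implies, for every tree,
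\begin{equation}
S\le C_0(Q+h_{\rm root})=C_0Q+O(V^{1/3}).
\label{root}
\end{equation}

One function is needed to state the results. Let $\chi(t)=(t+1/t)/2$, and define $t_+>t_->1$ by
\begin{equation}
t_+^3-t_+=2(t_-^3-t_-),\qquad 3t_++\frac1{t_+}=3t_-+\frac1{t_-}+4.
\label{tpm}
\end{equation}
The first equation implies $t_+<2^{1/3}t_-$. Along its solutions, $(3t_++1/t_+)-(3t_-+1/t_-)$ runs from $0$ to $\infty$, and its derivative with respect to $t_-^3-t_-$ is $2/t_+^2-1/t_-^2>0$. The solution is therefore unique: $t_-\simeq5.293$ and $t_+\simeq6.639$. We define
\begin{equation}
\Phi(j)=\begin{cases}
\chi(\sqrt j), & t_-^2\le j\le t_+^2,\\[1mm]
\dfrac{3t_++1/t_+}{4}-\dfrac{t_+^3-t_+}{4j}, & t_+^2\le j\le 2t_-^2,
\end{cases}
\label{Phi}
\end{equation}
and extend it to all $j>0$ by $\Phi(2j)=\Phi(j)+1$. This function is continuous and increasing. The difference $\Phi(j)-\log_2j$ is periodic in $\log_2j$. Its stationary values on the two pieces are $-2.087$ and $-2.057$, and these are its minimum and maximum. Finally, let $L$ and $L_0$ be the unique positive solutions of
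\begin{equation}
L=\Phi(M_L),\quad M_L=\frac{V}{V_0L^4},\qquad\text{and}\qquad 2^{L_0-1}L_0^4=\frac{V}{V_0}.
\label{L}
\end{equation}
Both are equal to $\log_2(V/V_0)-4\log_2\log_2(V/V_0)+O(1)$, and $L_0-L>3.05$ for large $V$. We will prove the following four statements.

(i) For finite $C_{\max}$,
\begin{equation}
S_{\max}=\frac{GV}{L^2}\left[1+O(L^{-2})\right].
\label{main}
\end{equation}

(ii) For finite $C_{\max}$, take any admissible trees with $S=S_{\max}[1-o(1/L)]$. Choose a path from the inlet to a tip with probability proportional to the reaction rate at that tip. There is a set of paths of probability $1-o(1)$, called typical paths, on which the following holds uniformly. The path ends in generation $n_*$ or $n_*+1$, where $n_*=\lfloor\log_2M_L\rfloor-4$. Every nonterminal duct on it obeys Murray's law
\begin{equation}
a_e=[1+o(1)]\left(\frac{\rho Lq_e}{\pi\lambda P}\right)^{1/3}.
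\label{murraylaw}
\end{equation}
The terminal radius exceeds this value by a factor within $o(1)$ of the interval $[t_-^{1/3},t_+^{1/3}]\simeq[1.74,1.88]$. Moreover, for each $\epsilon>0$, the mean number of junctions on a typical path at which the size ratio differs from $2^{-1/3}$ by more than $\epsilon$ stays bounded.

(iii) For finite or infinite $C_{\max}$ and large $V$, there is a best admissible self-similar tree. Write its reaction rate as $GV/N_c^2$. Both $N_c$ and its branching number $n_c$ lie in $[L_0-o(1),L_0+1+o(1)]$, and its size ratio $r_c$ satisfies
\begin{equation}
|2^{1/3}r_c-1|\le\left[\sqrt{8/3}+o(1)\right]n_c^{-3/2}.
\label{ratio}
\end{equation}

(iv) For $C_{\max}=\infty$, $S_{\max}=[1/4+o(1)]GV$.

Thus, for large $V$, the ratio of $S_{\max}$ to the best self-similar rate is at least $1+6/L$ when $C_{\max}$ is finite. It is asymptotic to $L^2/4$ when $C_{\max}$ is infinite.

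We first collect the properties of $\Phi$. The function $U(j)=j\chi(\sqrt j)$ is strictly convex for $j>1/3$. Its tangent at $j=t^2$ has slope $(3t+1/t)/4$ and intercept $-(t^3-t)/4$. Equation~(\ref{tpm}) is therefore Maxwell's common-tangent construction for $U(j)$ at $t_+^2$ and $2U(j/2)+j$ at $2t_-^2$. It follows that
\begin{equation}
W(j)=j\Phi(j)
\end{equation}
is convex and continuously differentiable, with $W'(2j)=W'(j)+1$. It is strictly convex except on linear pieces whose end points have the ratio $2t_-^2/t_+^2<4/3$. By periodicity, $j\Phi'(j)$ lies between two positive constants. We also have
\begin{equation}
\Phi(t^2)\le\chi(t)\qquad(t>0),
\label{envelope}
\end{equation}
and the difference is bounded away from zero outside any neighborhood of $[t_-,t_+]$. To prove this, put $\Omega(j)=\chi(\sqrt j)-\Phi(j)$. On $[t_+^2/2,2t_-^2]$, the graph of $W$ consists of an arc of $U$ and its two end tangents. Hence $\Omega$ vanishes on $[t_-^2,t_+^2]$ and is positive on the rest of this interval. The increment $\Omega(2j)-\Omega(j)=\chi(\sqrt{2j})-\chi(\sqrt j)-1$ increases with $j$. It is positive at $j=t_-^2$ and negative at $j=t_+^2/2$. Each doubling or halving that leads away from the interval therefore raises $\Omega$ by at least a fixed amount, which proves the assertion.

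We now derive the upper bound in (i). For an admissible tree, define $N$ and $M$ by
\begin{equation}
S=\frac{GV}{N^2},\qquad M=\frac{V}{V_0N^4},
\end{equation}
and introduce for each duct
\begin{equation}
p_e=\frac{J_e}{S},\qquad t_e=\frac{Nw_e}{p_eV},\qquad s_e=\frac{N\Delta P_e}{P},\qquad f_e=\frac{C_0q_e}{J_e}.
\label{scaled}
\end{equation}
The random path of (ii) passes through $e$ with probability $p_e$. Equation~(\ref{flow}) gives $s_et_e=f_e$. The volume constraint is $\sum_ep_et_e=N$. The numbers $s_e$ add up to $N$ along every path, so $\sum_ep_es_e=N$ as well. Therefore
\begin{equation}
N=\sum_ep_e\gamma_e,\qquad \gamma_e=\frac{s_e+t_e}{2}.
\label{identity}
\end{equation}
Put $\xi_e=(1-f_e)_+$ and $\tau_e=\max(1,t_e)$, where $x_+=\max(x,0)$. Then
\begin{equation}
\gamma_e+\xi_e\ge\chi(\tau_e)\ge1.
\label{amgm}
\end{equation}
For $t_e\le1$ this follows from $\gamma_e\ge\sqrt{f_e}\ge1-\xi_e$, and for $t_e\ge1$ it follows from $\gamma_e=\chi(t_e)+(f_e-1)/(2t_e)$. By Eq.~(\ref{capacity}), the condition $J_e\le\kappa\pi a_e^2$ in a terminal duct is
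\begin{equation}
p_eM\le t_e^2.
\label{tip}
\end{equation}

We must show that $N\ge L-O(1/L)$. We may assume $N\le L+1$, so that $M$ is large and $\Phi(M)\ge L-O(1/L)$. Since $Q\le PV/\rho$, Eq.~(\ref{root}) also gives $N\ge1/2$ for large $V$. Let $Ay-B$ be the tangent to $W(y)$ at $y=M$. Then $B=M^2\Phi'(M)>0$, and convexity gives
\begin{equation}
\Phi(y)\ge A-B/y,\qquad \Phi(M)=A-B/M.
\label{tangent}
\end{equation}
We cut the tree at depth $m=\lfloor\log_2M\rfloor+1$. This depth satisfies $A\le W'(2^m)=m-5+W'(32)<m-0.7$. Let $\Gamma$ consist of the terminal ducts of depth less than $m$ and all ducts of depth $m$. Every path meets $\Gamma$ exactly once. With $y_e=2^{d_e}p_eM$, we have
\begin{equation}
\sum_{e\in\Gamma}p_e=1,\qquad \sum_{e\in\Gamma}\frac{p_e}{y_e}=\frac1M\sum_{e\in\Gamma}2^{-d_e}=\frac1M,\qquad
\sum_{e\in\Gamma}p_ed_e=\sum_{\substack{e\ \text{nonterminal}\\ d_e<m}}p_e.
\label{kraft}
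\end{equation}
The second relation is the Kraft equality. We assign to each duct of depth at most $m$ the loss
\begin{equation}
\sigma_e=\begin{cases}
\gamma_e+\xi_e-1, & d_e<m,\ e\text{ nonterminal},\\
\gamma_e+\xi_e+d_e-A+B/y_e, & d_e<m,\ e\text{ terminal},\\
m-A+B/y_e, & d_e=m.
\end{cases}
\label{loss}
\end{equation}
The first expression is nonnegative, and the third exceeds $0.7$. Because $\Phi(y_e)=\Phi(p_eM)+d_e$, the second is
\begin{equation}
[\gamma_e+\xi_e-\chi(\tau_e)]+[\chi(\tau_e)-\Phi(\tau_e^2)]+[\Phi(\tau_e^2)-\Phi(p_eM)]+[\Phi(y_e)-A+B/y_e].
\label{four}
\end{equation}
The four brackets are nonnegative by Eqs.~(\ref{amgm}), (\ref{envelope}), (\ref{tip}), and (\ref{tangent}), respectively. Summing Eq.~(\ref{loss}) with the weights $p_e$ and using Eqs.~(\ref{identity}) and (\ref{kraft}), we obtain
\begin{equation}
N\ge\Phi(M)+Z-E,\qquad Z=\sum_{d_e\le m}p_e\sigma_e\ge0,\qquad E=\sum_{d_e<m}p_e\xi_e.
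\label{master}
\end{equation}

The term $E$ is the possible gain from diffusion. We have to bound it without assuming that the local Peclet numbers are large, since the tree is arbitrary. Let $X_e=(J_e-C_0q_e)_+=Sp_e\xi_e$. Equation~(\ref{flux}) gives $|\delta_e|\le C_{\max}h_e$ at every Peclet number. Suppose that $e$ splits into ducts 1 and 2 at a junction with concentration $c$. From $J_i-C_0q_i=(c-C_0)q_i+\delta_i$ for $i=1,2$, we find
\begin{equation}
X_1+X_2\le(c-C_0)_+q_e+(\delta_1)_++(\delta_2)_+,\qquad
(c-C_0)_+q_e\le X_e+(-\delta_1)_++(-\delta_2)_+.
\end{equation}
Hence $X_1+X_2\le X_e+C_{\max}(h_1+h_2)$. Starting from $X_{\rm root}\le C_{\max}h_{\rm root}$ and summing over depths gives
\begin{equation}
SE\le C_{\max}\sum_{i<m}(m-i)\sum_{d_e=i}h_e.
\end{equation}
There are at most $2^i$ ducts of depth $i$, and their volume is $T_iV/N$, where $T_i=\sum_{d_e=i}p_et_e$. By H\"older's inequality, their radii add up to at most $4^{i/3}\{T_iV/(\pi\lambda N)\}^{1/3}$. We have $2^m\le2M$ and $M^{2/3}(V/N)^{1/3}/S=1/(GV_0^{2/3}N)$. Consequently
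\begin{equation}
E\le\frac{\rm const}{N}\sum_{i<m}(m-i)\,4^{-(m-i)/3}\,T_i^{1/3}.
\label{E}
\end{equation}
The trivial bound $T_i\le N$ gives $E=O(1)$, so Eq.~(\ref{master}) implies $N\ge L-O(1)$. Next, Eq.~(\ref{loss}) gives $t_e\le2\gamma_e\le2(\sigma_e+m-d_e)$ for $d_e<m$, so that $T_i\le2(Z+m-i)$. Equation~(\ref{E}) now yields $E=O((1+Z)/L)$. For large $V$, Eq.~(\ref{master}) becomes
\begin{equation}
N\ge L+Z/2-O(1/L).
\label{upper}
\end{equation}
This proves the upper bound in (i).

To construct trees that attain this bound, we use the following criterion. Suppose that a tree has at most $2L$ generations and that, for a constant $\nu>0$,
\begin{equation}
Pe_e\ge\nu L\ \text{ in all ducts},\qquad C_0q_e\le\left(1-\frac1{2L}\right)\kappa\pi a_e^2\ \text{ in terminal ducts}.
\label{criterion}
\end{equation}
Then, for large $V$, the tree is admissible and $S\ge(C_0-\omega)Q$, where $\omega=C_{\max}/\{\exp(\nu L)-1\}$. To prove this, take the trial value $C_0+i\omega$ at the entrance of every duct of depth $i$, and $C_{\max}$ at every tip. For large $L$ these values increase downstream, and Eq.~(\ref{flux}) gives
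\begin{equation}
C_0+(d_e-1)\omega\le\bar J_e/q_e\le C_0+d_e\omega.
\end{equation}
The trial flux of a parent is thus at most the sum of those of its daughters. At a tip, $\bar J_e\le(C_0+2L\omega)q_e\le\kappa\pi a_e^2$. Equation~(\ref{comparison}) proves the criterion. If $C_{\max}=\infty$, we use the number $LC_0$ in place of $C_{\max}$ in both $\omega$ and the trial values. The proof still applies, because $g(LC_0)=\kappa-O(L^{-2})$.

We use two families of trees, and give each terminal duct a label $t$. A tree of the first family is complete, with $2^d$ terminal ducts at depth $d$ and a common label $t\in[t_-,t_+]$. A tree of the second family is complete down to depth $l=\lceil\log_2L\rceil$. A fraction $\alpha$ of the $2^l$ subtrees starting there are complete down to depth $d+1$ and have the label $t_-$. The others are complete down to depth $d$ and have the label $t_+$. The sum of $t^2$ over the tips is, respectively,
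\begin{equation}
M'=2^dt^2\qquad\text{or}\qquad M'=(1-\alpha)2^dt_+^2+\alpha2^{d+1}t_-^2.
\end{equation}
Near $M_L$, the attainable values of $M'$ have relative gaps $O(1/L)$. We can therefore choose a tree with $1+2/L\le M'/M_L\le1+O(1/L)$. It has $\Phi(M')=L+O(1/L)$ and $d=L+O(1)$. We prescribe the flows $q_e=Q\hat p_e$, where $\hat p_e=t^2/M'$ in terminal ducts and $\hat p_e$ is additive at junctions. Since $\chi(t)=\Phi(t^2)$ for every label, and $W$ is linear between $2^dt_+^2$ and $2^{d+1}t_-^2$,
\begin{equation}
\sum_{\rm tips}\hat p_e\{d_e+\chi(t)\}=\frac1{M'}\sum_{\rm tips}2^{-d_e}W(2^{d_e}t^2)=\Phi(M').
\label{attain}
\end{equation}

Next, we prescribe the pressure drops $\Delta P_e=P\hat s_e/L$. We take $\hat s_e=1/t$ in terminal ducts and $\hat s_e=1$ at depths less than $l$. In each subtree starting at depth $l$, the nonterminal ducts receive a common value of $\hat s_e$, chosen to make the sum along each path exactly $L$. A discrepancy $O(1)$ is thereby shared among $L-O(\ln L)$ ducts. Thus $\hat s_e=1+O(1/L)$ and $\chi(\hat s_e)=1+O(L^{-2})$ in all nonterminal ducts. Equation~(\ref{attain}) gives $\sum_e\hat p_e\chi(\hat s_e)=L+O(1/L)$. Since $\sum_e\hat p_e\hat s_e=L$, it follows that $\sum_e\hat p_e/\hat s_e=L+O(1/L)$.

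The volumes $w_e=\rho Lq_e/(P\hat s_e)$ make these flows and pressures the exact solution of Eq.~(\ref{flow}). Fixing $Q$ by $\sum_ew_e=V$, we obtain
\begin{equation}
C_0Q=\frac{GV}{L^2}\left[1+O(L^{-2})\right].
\label{Qconstr}
\end{equation}
Every flow is at least $Q/M'$, which is of order $L^2$. Every radius is therefore at least of order $L$, while every pressure drop is of order $1/L$. This gives the first condition in Eq.~(\ref{criterion}). In a terminal duct, Eq.~(\ref{capacity}) gives
\begin{equation}
\left(\frac{C_0q_e}{\kappa\pi a_e^2}\right)^3=\frac{C_0Q}{GV_0L^2M'}=\frac{M_L}{M'}\left[1+O(L^{-2})\right]\le1-\frac2L+O(L^{-2}),
\end{equation}
which implies the second condition. The criterion and Eq.~(\ref{Qconstr}) complete the proof of (i).

We next prove (ii). Its hypothesis means $N=L+o(1)$, and hence $M/M_L\to1$. Equation~(\ref{upper}) and the bound on $E$ give $Z+E=o(1)$. This quantity is the mean, over the random path, of the sum of $\sigma_e$ for $d_e\le m$ and $\xi_e$ for $d_e<m$. By Markov's inequality, this sum is uniformly $o(1)$ on a set of paths of probability $1-o(1)$. These are the typical paths. They end before depth $m$, because $\sigma_e>0.7$ there. In a nonterminal duct,
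\begin{equation}
(\sqrt{s_e}-\sqrt{t_e})^2\le2\sigma_e,\qquad 1-\xi_e\le\sqrt{s_et_e}\le1+\sigma_e.
\end{equation}
Thus $s_e$ and $t_e$ tend to 1 on typical paths, and the relation $w_e=\rho Nq_e/(Ps_e)$ gives Eq.~(\ref{murraylaw}).

In the terminal duct, each bracket in Eq.~(\ref{four}) is $o(1)$. The second bracket forces $t_e$ to lie within $o(1)$ of $[t_-,t_+]$. The first then forces $f_e\to1$, so that $s_e=1/t_e+o(1)$. This gives the stated enlargement. The third bracket gives $p_eM=t_e^2[1+o(1)]$. The fourth is $\{W(y)-Ay+B\}/y$ at $y=y_e$, which by convexity is nondecreasing as $y$ moves away from $M$. Its values at $y=3M/4$ and $y=4M/3$ are positive, because the linear pieces of $W$ are too short to reach these points from $M$. They are also continuous and periodic in $\log_2M$, and so are bounded away from zero. Therefore $3/4<y_e/M<4/3$. Since $32\le2^{1-n_*}M_L<64$, we find
\begin{equation}
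\frac12<\frac{24}{t_+^2}-o(1)\le2^{d_e+1-n_*}\le\frac{256}{3t_-^2}+o(1)<4.
\end{equation}
The generation $d_e+1$ is thus $n_*$ or $n_*+1$.

It remains to count the asymmetric junctions. At a junction, let $\theta$ be the fraction of the flux that follows the path, and put $\beta=\sqrt{\theta/2}+\sqrt{(1-\theta)/2}$. The weights $\sqrt{\theta/2}/\beta$ of the two daughters add up to one. Multiplying them along each path and summing over the tips gives
\begin{equation}
\sum_{\rm tips}p_e\sqrt{M/y_e}\prod_{\rm path}\beta^{-1}=1.
\end{equation}
Since $\beta^2\le1-(\theta-1/2)^2$, the product is at least $\frac12\sum_{\rm path}(\theta-1/2)^2$. On typical paths $M/y_e>3/4$, so the mean of $\sum_{\rm path}(\theta-1/2)^2$ over these paths is bounded. By Eq.~(\ref{scaled}), the size ratio is $\theta^{1/3}[1+o(1)]$ at every junction of a typical path except the last. This completes the proof of (ii).

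We turn to self-similar trees and statement (iii). Consider first the Murray tree with $r=2^{-1/3}$ and $n'=\lceil L_0+3/L_0\rceil$ generations. It has $C_0Q=GV/n'^2$. Its pressure drops are $P/n'$, its radii are at least of order $L$, and at its tips
\begin{equation}
\left(\frac{C_0q_e}{\kappa\pi a_e^2}\right)^3=\frac{V}{V_0\,2^{n'-1}n'^4}\le2^{-3/L_0}.
\end{equation}
It therefore satisfies Eq.~(\ref{criterion}) for large $V$, and is admissible with $N\le L_0+1+o(1)$.

Now take any admissible self-similar tree that is at least as good, and write $2r^3=\exp(2u)$. By symmetry, $f_e=f=C_0Q/S$ in all ducts, and Eq.~(\ref{root}) gives $f\ge1-O(L^2V^{-2/3})$. In generation $i$, we have $t_i\propto\exp(2iu)$ and $s_i=f/t_i$. The relations $\sum_it_i=\sum_is_i=N$ then give $t_i=\sqrt f\exp\{(2i-n-1)u\}$ and
\begin{equation}
N=\sqrt f\,R,\qquad R=\sum_{i=1}^n\cosh\{(2i-n-1)u\}\ge n+\frac{n(n^2-1)u^2}{6}.
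\label{R}
\end{equation}
In particular, $n\le R\le N+o(1)\le L_0+1+o(1)$. Equation~(\ref{tip}) takes the form
\begin{equation}
2^{n-L_0}\ge(L_0/N)^4\,t_n^{-2}.
\label{nbound}
\end{equation}
Since $t_n\le N$, this implies $n\ge L_0-O(\ln L_0)$. Hence $N/n\to1$, and Eq.~(\ref{R}) forces $f\to1$ and $nu\to0$. Then $t_n\to1$, and Eq.~(\ref{nbound}) improves to $n\ge L_0-o(1)$. Inserting this in Eq.~(\ref{R}) gives $n^3u^2\le6+o(1)$, which is Eq.~(\ref{ratio}). For fixed large $V$, the competing trees thus have finitely many values of $n$ and bounded $u$. The stationary state depends continuously on $u$, so the maximum is attained. This proves (iii).

Without a bound on the concentration, a different design is better. A single duct has $S=O(V^{2/3})$. In any other tree, let $w_0$, $w_1$, and $w_2$ be the volumes of the root and its daughters. Equation~(\ref{flow}) gives
\begin{equation}
P\ge\rho Q\left(\frac1{w_0}+\frac1{w_1+w_2}\right)\ge\frac{4\rho Q}{V}.
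\end{equation}
Together with Eq.~(\ref{root}), this is the upper bound in (iv).

For the lower bound, fix $0<\epsilon<1$. Give the volume $(1-\epsilon)V/2$ to the root and the same volume to one daughter, which is terminal. Let the other daughter start a Murray tree of volume $\epsilon V$ with $\lceil2\log_2(V/V_0)\rceil$ generations. Then $C_0Q\ge(1-\epsilon)GV/4$, and $Pe_{\rm root}$ is of order $V^{2/3}$. The flow $q'$ into the side tree is of order $V/L^2$. Its total tip area $\Sigma$ is of order $V^{4/3}L^{-2/3}$, so $\Sigma g(C_0)>GV$ for large $V$.

Let $c$ be the concentration at the first junction. If $c\le C_0$, Eq.~(\ref{flux}) gives $S\ge C_0Q$. If $c>C_0$, the flux $J'$ into the side tree satisfies $J'\le S<C_0Q\le GV$. The concentration at its tips is then below $C_0$, and hence below $c$. The ratio $J_e/q_e=J'/q'$ is constant in the side tree, and Eq.~(\ref{flux}) shows that $c_e-J'/q'$ is multiplied by $\exp(Pe_e)$ across each duct. A decrease of the concentration therefore requires $c<J'/q'=O(L^2)$. Applying Eq.~(\ref{flux}) to the root gives $S=C_0Q[1-o(1)]$. Since $\epsilon$ is arbitrary, (iv) follows. In this design, one wide tip discharges the fluid while the material diffuses into the side tree. By (i), its concentration exceeds every fixed bound as $V$ grows. The assumption of finite $C_{\max}$ in (i) is therefore necessary.

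Enlarged terminal ducts are already advantageous at a finite volume. We take the large-Peclet parameters of Ref.~\cite{sakaguchi}, namely $k=D=D'=0.1$, $K=\eta=1$, and $P=C_0=10$, with $\lambda=1$ and $C_{\max}=\infty$. Then $G=25$ and $\kappa=0.1$. Equation~(\ref{L}) gives $L_0\simeq19.4$ for $V=10^4$ and $L_0\simeq24.7$ for $V=10^6$. The values of $n_c$ reported there are 20 and 25.

Let $V=10^6$. A symmetric tree with the fraction $\phi$ of its volume in the last generation $n$ has the tip area $\Sigma=10^4(\pi2^{n-1}\phi^2)^{1/3}$. A self-similar tree has $C_0Q=GV/R^2$ and $C_0h_{\rm root}<215$. If $R\ge24$, Eq.~(\ref{root}) gives $S<4.37\times10^4$. If $R<24$, then $n\le23$, and Eq.~(\ref{R}) gives
\begin{equation}
\phi=\frac{\exp\{(n-1)u\}}{R}\le\min\left\{1,\ \frac1n\exp\sqrt{\frac{6(24-n)}{n}}\right\}.
\end{equation}
The resulting bound on $2^{n-1}\phi^2$ is largest at $n=23$, where it is below $2.3\times10^4$. Hence $S\le\kappa\Sigma<4.2\times10^4$. No self-similar tree reaches $4.37\times10^4$.

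Now take a Murray tree with 20 generations, double the radius and length of its terminal ducts, and rescale the whole tree to the volume $V$. It has $\phi=8/27$, $\Sigma>5.2\times10^5$, and $C_0Q=GV/\{27(19+1/8)\}\simeq4.841\times10^4$. Since $g(C_0)>0.098$, we have $\Sigma g(C_0)>C_0Q$. The constant trial value $C_0$ in Eq.~(\ref{comparison}) gives $S>4.84\times10^4$. This tree exceeds every self-similar tree by more than 10\%, and its concentration nowhere exceeds $C_0$.

In summary, we have determined the large-volume maximum of the total reaction rate over all binary trees. When the concentration is bounded, the maximum is given by Eq.~(\ref{main}). Murray's law, nearly symmetric branching, and the number of generations then all follow from the maximization. The terminal ducts are wider than Murray's value by a factor in a range that is independent of the material parameters. The doubly optimal self-similar tree has the ratio $2^{-1/3}$ up to $O(n_c^{-3/2})$, but it is not the best tree. The enlarged tips are reminiscent of alveolar sacs, although our error terms decay only logarithmically in $V$ and we do not claim quantitative accuracy for lungs. Networks with loops and the constraint of embedding the tree in space remain to be studied.

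\end{document}
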